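# The variance of stationary sums beyond regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligiannidis and Utev proved that the variance $V(n)$ of the partial sums of a stationary sequence is regularly varying of index $\gamma\in(0,2)$ if and only if the spectral mass $G(x)$ of $[-x,x]$ is regularly varying of index $2-\gamma$. We determine exactly which spectra, regularly varying or not, admit such an equivalence. We show that convergence of $V(n)/(n^2G(1/n))$ already forces regular variation, apart from a countable set of indices where this is false. That set lies in $(0,1/2)$ and accumulates exactly at $0$ and $1/2$. We also obtain optimal remainder terms in both directions, and a criterion for unbounded variances at the endpoint $\gamma=0$.

## 1. Known results and new results

Let $(X_k)$ be real, centred and weakly stationary. Let $\mu$ be the image of its spectral measure under $x\mapsto|x|$, and put $G(x)=\mu([0,x])$ for $x\ge0$. Then
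$$V(n):=\operatorname{var}(X_1+\dots+X_n)=\int_{[0,\pi]}D_n\,d\mu,\qquad D_n(x)=\frac{1-\cos nx}{1-\cos x},\quad D_n(0)=n^2 .$$
Every finite measure on $[0,\pi]$ arises from a Gaussian sequence, so examples will be specified by giving $\mu$. Objects attached to a second measure $\mu_0$ carry the subscript $0$. Asymptotic relations refer to $n\to\infty$ or $x\downarrow0$, and $C$ denotes a constant that may change from line to line. Define
$$m(z)=\frac{\pi z}{\Gamma(3-z)\sin(\pi z/2)}=\frac{2\,\Gamma(1+z/2)\Gamma(1-z/2)}{\Gamma(3-z)},\qquad \kappa_\gamma=\frac1{m(2-\gamma)} .$$

### Previous work

Deligiannidis and Utev [DU] proved that, for $0<\gamma<2$ and slowly varying $L$,
$$V(n)\sim n^\gamma L(n)\iff G(x)\sim\kappa_\gamma\, x^{2-\gamma}L(1/x).\tag{1}$$
The linear case for spectral densities goes back to Hardy and Littlewood (see [DU]), and the analogue for characteristic functions is due to Pitman [P]. Deligiannidis, Peligrad and Utev [DPU] transferred (1) to normal Markov operators. Recently Elovatskii and Podvigin [EP] gave a criterion for exact power asymptotics with all possible exponents. Kachurovskii [K] proved the $O$-version of (1) for powers, and Aloisio, de Carvalho, de Oliveira and Souza [ACOS] identified the upper and lower growth exponents of $V$.

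### The exact range of the equivalence

Consider two conditions on a function $G_0$ that is positive on $(0,\infty)$.

* **(A)** There are $C$ and $p\in(0,2)$ such that $G_0(\lambda x)\le C\lambda^pG_0(x)$ for all $\lambda\ge1$, $x>0$.
* **(B)** $\lim_{\lambda\downarrow1}\limsup_{x\downarrow0}G_0(\lambda x)/G_0(x)=1$.

**Theorem 1.** *Let $G_0(x)>0$ for all $x>0$. The equivalence*
$$V(n)\sim V_0(n)\iff G(x)\sim G_0(x)\tag{2}$$
*holds for every $\mu$ if and only if $G_0$ satisfies (A) and (B). Under (A) alone, $V\sim V_0$ if and only if, for every $\lambda>1$,*
$$\lambda^{-1}G_0(x/\lambda)\le G(x)\le\lambda G_0(\lambda x)\quad\text{for all small }x.\tag{3}$$

Regular variation of index in $[0,2)$ implies (A) and (B), but the conditions are much weaker. They hold for the Cantor function. They also hold for $G_0(x)=\exp(-\int_x^\pi\rho(y)\,dy/y)$ with an arbitrary measurable local index $0\le\rho(y)\le p<2$.

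### Regular variation as a conclusion

Under (1), the ratio
$$R(n)=\frac{V(n)}{n^2G(1/n)}$$
tends to $m(2-\gamma)$. The next theorem settles the converse. Put
$$E=\{\gamma\in(0,2]:\ m(2-\gamma+i\tau)=m(2-\gamma)\text{ for some real }\tau\neq0\}.$$

**Theorem 2.** *The set $E$ is a countably infinite subset of $(0,1/2)$ whose accumulation points are exactly $0$ and $1/2$. Assume $G(x)>0$ for all $x>0$.*

*(a) If $R(n)$ has a finite limit, that limit is $m(2-\gamma)$ for a unique $\gamma\in(0,2]$, and $V(n)=n^{\gamma+o(1)}$.*

*(b) For $\gamma\in(0,2]\setminus E$, and in particular for $\gamma\in[1/2,2]$, the following are equivalent:*

* *(i) $V$ is regularly varying of index $\gamma$;*
* *(ii) $G$ is regularly varying at $0$ of index $2-\gamma$;*
* *(iii) $R(n)\to m(2-\gamma)$.*

*(c) For every $\gamma\in E$ there is an absolutely continuous $\mu$ satisfying (iii) for which neither $V$ nor $G$ is regularly varying.*

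For example, $V(n)\sim\pi n^2G(1/n)$ holds if and only if $V(n)/n$ is slowly varying.

### Optimal remainders

**Theorem 3.** *Let $0<\gamma<2$.*

*(a) Suppose $V(n)=n^\gamma+O(n^\beta)$ with $0\le\beta<\gamma$, and put $\theta=(\gamma-\beta)/(1+\beta)$. Then*
$$G(x)=\kappa_\gamma x^{2-\gamma}+\begin{cases}O(x^{2-\gamma+\theta}),&\beta>0,\\ O(x^2\log(1/x)),&\beta=0.\end{cases}$$

*(b) Suppose $G(x)=\kappa_\gamma x^{2-\gamma}+O(x^{2-\gamma+\theta})$ with $\theta>0$. Then $V(n)=n^\gamma+O(e_n)$, where*
$$e_n=\begin{cases}n^{\gamma-\theta},&\theta<\gamma-1,\\ n\log n,&\theta=\gamma-1,\\ n^{\gamma/(1+\theta)},&\theta>\gamma-1.\end{cases}$$

*For no choice of the parameters can the $O$ in a conclusion be replaced by $o$.*

### The endpoint $\gamma=0$

As noted in [DU], (1) has no direct extension to $\gamma=0$. On $(0,\pi]$ put $d\nu=d\mu/(1-\cos x)$, and let $T(x)=\nu((x,\pi])$.

**Theorem 4.** *Let $L$ be slowly varying and tend to infinity. Then $V(n)/L(n)\to1$ along a set of integers of density one if and only if $\mu(\{0\})=0$ and $T(x)\sim L(1/x)$. The exceptional set of density zero cannot be dispensed with.*

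### Relation to general Tauberian theory

To my knowledge, Theorems 1–4 are new. They draw on the following earlier ideas.

The rescaling argument of Lemma 6 is that of [DU]. The sufficiency half of Theorem 1 is in the spirit of the ratio Tauberian theorems of Keldysh, Korenblum, Stadtmüller–Trautner [ST] and Frennemo [F].

Theorem 2 is a Mercerian theorem in the sense of Drasin–Shea and Jordan; see [BGT, Ch. 5] and [BI2]. That theory uses absolutely convergent Mellin transforms, which for the kernel taking $G$ to $V$ requires $\gamma>1$. Bingham and Inoue [BI1] treated conditionally convergent Fourier and Hankel transforms of decreasing functions. In our setting this corresponds to comparing $V$ with $T$, rather than with $G$. The analytic continuation in Section 4 is Carleman's method for convolution equations.

Theorem 3(a) uses Esseen-type smoothing, which is standard in Tauberian remainder theory [G]. Theorem 4 uses the computation behind Wiener's lemma on Fourier coefficients of measures.

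## 2. Preliminaries

Let $K(y)=2(1-\cos y)/y^2$, with $K(0)=1$. It decreases on $[0,2\pi]$, and $D_n(x)=n^2K(nx)/K(x)\ge n^2K(nx)$. The classical integral $\int_0^\infty(1-\cos y)y^{-1-s}dy=\pi/(2\Gamma(1+s)\sin(\pi s/2))$ gives
$$z\int_0^\infty K(y)y^{z-1}dy=m(z)\qquad(0<\Re z<2).\tag{4}$$
Put
$$W(t)=\int\min(t^2,x^{-2})\,d\mu(x)=2\int_0^t uG(1/u)\,du .$$
Then $W(t)$ is nondecreasing, $W(t)/t^2$ is nonincreasing, and $t^2G(1/t)\le W(t)\le t^2G(\pi)$. Also
$$4\pi^{-2}n^2G(\pi/n)\le V(n)\le\pi^2W(n).\tag{5}$$

**Lemma 5.** *(a) $W(n)\le C\max_{n<k\le2n}V(k)$ for $n\ge4$.*

*(b) A positive $G$ satisfies (A) if and only if $W(t)=O(t^2G(1/t))$ as $t\to\infty$.*

*Proof.* (a) If $nx\ge4$, then $\sum_{k=n+1}^{2n}(1-\cos kx)\ge n-\pi/x\ge(1-\pi/4)n$. If $nx\le4$, then $D_k(x)\ge K(5)n^2$ for $n<k\le5n/4$. In both cases $\min(n^2,x^{-2})\le Cn^{-1}\sum_{k=n+1}^{2n}D_k(x)$. Integrate against $\mu$.

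(b) Under (A), insert $G(1/u)\le C(t/u)^pG(1/t)$ in the formula for $W$.

Conversely, the bound $W(t)\le Ct^2G(1/t)$ extends to all $t>0$, since $G$ is positive and bounded. Hence $tW'(t)=2t^2G(1/t)\ge\delta W(t)$ almost everywhere, for some $\delta\in(0,2)$. So $t^{-\delta}W(t)$ is nondecreasing, and
$$G(\lambda x)\le\lambda^2x^2W(1/(\lambda x))\le\lambda^{2-\delta}x^2W(1/x)\le C\lambda^{2-\delta}G(x).\qquad\square$$

**Lemma 6.** *Let $s_j\to0$ and $d_j$ be positive. Suppose that $H_j(y):=G(s_jy)/d_j\le C(1+y^p)$ for all $j$ and $y$, where $0<p<2$. Along a subsequence, $H_j$ converges, at continuity points $y>0$, to the distribution function $H\le C(1+y^p)$ of a measure on $[0,\infty)$. Along this subsequence, if $n_js_j\to t\in(0,\infty)$, then*
$$\frac{V(n_j)}{n_j^2d_j}\to\mathcal KH(t):=\int_{[0,\infty)}K(ty)\,dH(y).$$
*The function $\mathcal KH$ is continuous on $(0,\infty)$ and determines $H$.*

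*Proof.* Helly's theorem gives the subsequence. We have
$$\frac{V(n_j)}{n_j^2d_j}=\int_{[0,\pi/s_j]}\frac{K(n_js_jy)}{K(s_jy)}\,dH_j(y).$$
The integrand tends to $K(ty)$ uniformly on compact sets and is at most $Cy^{-2}$. For $Y\ge1$,
$$\int_{(Y,\infty)}y^{-2}dH_j\le2\int_Y^\infty y^{-3}H_j(y)\,dy\le CY^{p-2}.$$
This proves the convergence. Continuity follows by dominated convergence. Finally, for $a>0$,
$$\int_0^\infty e^{-at}t^2\,\mathcal KH(t)\,dt=\frac2a\int\frac{dH(y)}{a^2+y^2},$$
so uniqueness for the Stieltjes transform shows that $\mathcal KH$ determines $H$. $\square$

For $H(y)=y^\rho$ with $0\le\rho<2$, we have $\mathcal KH(t)=m(\rho)t^{-\rho}$. This is (4) when $\rho>0$. When $\rho=0$, the measure $dH$ is a unit atom at $0$ and $m(0)=1$.

## 3. Proof of Theorem 1

### Sufficiency

Assume (A). Each of (3) and $V\sim V_0$ implies $G\le CG_0$. For (3) this is immediate from (A). If $V\sim V_0$, take $x$ small and $n=\lceil1/x\rceil$. By (5) and Lemma 5(b),
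$$G(x)\le G(\pi/n)\le Cn^{-2}V_0(n)\le CG_0(1/n)\le CG_0(x).$$
So, for any $s_j\to0$, Lemma 6 applies to both $G$ and $G_0$ with $d_j=G_0(s_j)$. Let $H,H_0$ be limits along a common subsequence. By (A), $H_0(y)>0$ for all $y>0$.

Suppose (3) holds. Given $n_j\to\infty$, take $s_j=1/n_j$. Passing to the limit in (3) and letting $\lambda\downarrow1$ gives $H=H_0$. As $\mathcal KH_0(1)>0$, we get $V(n_j)/V_0(n_j)\to1$ along the subsequence. Hence $V\sim V_0$.

Suppose $V\sim V_0$. Then $\mathcal KH=\mathcal KH_0$, so $H=H_0$, whatever the sequence $s_j$. If $G(s_j)>\lambda G_0(\lambda s_j)$ for all $j$, monotonicity gives $H(y)\ge\lambda H_0(y)$ at continuity points $y\in(1,\lambda)$, a contradiction. The other inequality in (3) follows in the same way, using $y\in(1/\lambda,1)$.

Under (B), condition (3) is equivalent to $G\sim G_0$. This proves (2).

### Necessity

Assume that (2) holds for all $\mu$. If $G_0(0)>0$, then (A) and (B) are trivial, so let $G_0(0)=0$.

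*Step 1: $W_0(n)\to\infty$.* Adding a unit atom at $\pi$ leaves $G_0$ unchanged near $0$ and adds $1$ to $V_0(n)$ for odd $n$. By (2), $V_0(n)\to\infty$ along odd $n$. Now use (5) and the monotonicity of $W_0$.

*Step 2: $W_0(n)\le CV_0(n)$.* Let $\mu^*$ be the image of $\mu_0|_{(0,\pi/2]}\otimes\mathrm{Leb}|_{[1,2]}$ under $(x,u)\mapsto ux$. Then $G^*\le G_0$.

The function $\int_1^2K(uy)\,du$ is positive, continuous, and asymptotic to $y^{-2}$ at infinity. Therefore
$$W_0(n)\le C\int_{(0,\pi/2]}\min(n^2,x^{-2})\,d\mu_0\le CV^*(n).$$
If the claim fails, choose $n_k\to\infty$ with $V_0(n_k)\le4^{-k}V^*(n_k)$. Choose $y_k>0$ with $\int_{[y_k,\pi]}D_{n_k}d\mu^*\ge V^*(n_k)/2$, and put
$$\mu=\mu_0+\sum_k2^{-k}\mu^*|_{[y_k,\pi]} .$$
Then $0\le G(x)-G_0(x)\le G_0(x)\sum_{y_k\le x}2^{-k}=o(G_0(x))$, whereas $V(n_k)\ge2^{k-1}V_0(n_k)$. This contradicts (2).

*Step 3: (A) holds.* Otherwise Lemma 5(b) gives $x_k\to0$ with
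$$a_k:=G_0(x_k)\le2^{-k}x_k^2W_0(1/x_k)\le 2^{-k}G_0(\pi).$$
Put $\mu=\mu_0+\sum_ka_k\delta_{x_k}$, so that $G(x_k)\ge2G_0(x_k)$. The two monotonicity properties of $W_0$ give
$$a_kD_n(x_k)\le\pi^22^{-k}\min(n^2x_k^2,1)\,W_0(1/x_k)\le\pi^22^{-k}W_0(n).$$
For fixed $k$ the left side is bounded in $n$. Step 1 and dominated convergence give $V(n)-V_0(n)=o(W_0(n))$. By Step 2, $V\sim V_0$, contradicting (2).

*Step 4: (B) holds.* Otherwise there are $\eta>0$ and disjoint intervals $[x_k,\lambda_kx_k]$, with $x_k\to0$ and $\lambda_k\downarrow1$, such that $G_0(\lambda_kx_k)\ge(1+\eta)G_0(x_k)$. Move the mass of each interval to its left endpoint. The resulting $G$ satisfies (3), so $V\sim V_0$ by Step 3 and the sufficiency part. But $G(x_k)\ge(1+\eta)G_0(x_k)$, contradicting (2). $\square$

## 4. Proof of Theorem 2

Throughout this section $\rho=2-\gamma$.

### The function $m$

**Lemma 7.** *(a) On $[0,2)$ we have $m'>0$, and $m$ maps this interval onto $[1,\infty)$.*

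*(b) If $1/2\le\gamma\le2$, then $|m(\rho+i\tau)|<m(\rho)$ for all real $\tau\ne0$.*

*(c) If $0<\gamma<1/2$, exactly one $\tau=\tau(\gamma)>0$ satisfies $|m(\rho+i\tau)|=m(\rho)$.*

*(d) The set $E$ has the properties stated in Theorem 2.*

*Proof.* (a) With the increasing function $\psi=\Gamma'/\Gamma$,
$$\frac{m'(\rho)}{m(\rho)}=\sum_{j\ge1}\frac{2\rho}{4j^2-\rho^2}+\psi(3-\rho).$$
For $\rho\le1$ this is at least $\psi(2)>0$. For $\rho\ge1$ it is at least $2/3+\psi(1)>0$. Also $m(0)=1$ and $m(2-)=\infty$.

(b) Apply $|\Gamma(a+ib)/\Gamma(a)|^2=\prod_{j\ge0}(1+b^2/(a+j)^2)^{-1}$ to the three gamma factors of $m$, and cancel common terms. With $u_j=2j-1+\gamma$ and $v_j=2j-\gamma$, this gives
$$\varphi_\gamma(s):=\log\left|\frac{m(\rho+i\sqrt s)}{m(\rho)}\right|^2=\log\frac{1+s/(\gamma+1)^2}{1+s/\gamma^2}+\sum_{j\ge2}\log\frac{1+s/u_j^2}{1+s/v_j^2}.$$
If $\gamma\ge1/2$, then $u_j\ge v_j>0$, so $\varphi_\gamma(s)<0$ for $s>0$.

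(c) Now $3<u_j<v_j<u_{j+1}$, so $\varphi_\gamma'(0)\le1-4+1/9<0$. Moreover
$$(\gamma^2+s)((\gamma+1)^2+s)\,\varphi_\gamma'(s)=-(2\gamma+1)+\sum_{j\ge2}(v_j^2-u_j^2)\,\frac{\gamma^2+s}{u_j^2+s}\cdot\frac{(\gamma+1)^2+s}{v_j^2+s}$$
is strictly increasing in $s$. Stirling's formula gives $|m(\rho+i\tau)|\sim\sqrt{2\pi}\,\tau^{1/2-\gamma}\to\infty$ as $\tau\to\infty$. Thus $\varphi_\gamma$ first decreases from $0$ and then increases to infinity. It has exactly one positive zero, and its derivative there is positive.

(d) By (b), $E\subset(0,1/2)$. By the proof of (c) and the implicit function theorem, $\tau(\gamma)$ is real-analytic on this interval.

Fix $s>0$. As $\gamma\uparrow1/2$ we have $\varphi_\gamma(s)\to\varphi_{1/2}(s)<0$, and as $\gamma\downarrow0$ we have $\varphi_\gamma(s)\to-\infty$. Hence $\tau(\gamma)\to\infty$ at both ends of the interval.

The function $m$ has no zeros or poles in $|\Re z|<2$. It therefore has a holomorphic logarithm there that is real on the real axis. Put
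$$\Theta(\gamma)=\Im\log m(2-\gamma+i\tau(\gamma)).$$
Then $\Theta$ is real-analytic and $E=\Theta^{-1}(2\pi\mathbb Z)$. Stirling's formula gives, uniformly for $\rho\in(3/2,2)$,
$$\Im\log m(\rho+i\tau)=\tau\log\tau-\tau+O(1)\qquad(\tau\to\infty).$$
So $\Theta\to+\infty$ at both ends, and by the intermediate value theorem $E$ accumulates at $0$ and $1/2$. There is no interior accumulation point, because $\Theta$ is analytic and nonconstant. $\square$

### The limit equation

**Proposition 8.** *Let $H$ be the distribution function of a measure on $[0,\infty)$, continuous on $(0,\infty)$, with $H(1)=1$ and $H(y)\le C(1+y^p)$ for some $p\in(0,2)$. Suppose that*
$$\mathcal KH(t)=cH(1/t)\qquad(t>0).\tag{6}$$
*Then $c=m(\rho)$ for some $\rho\in[0,2)$, and $H$ is a linear combination of the functions $y^\zeta$ with*
$$\zeta\in Z:=\{\zeta:\ \Re\zeta=\rho,\ m(\zeta)=c\}.$$

We use Landau's theorem [W, Ch. II, Theorem 5b]: if $h\ge0$ and $\int_0^\infty h(u)e^{-zu}du$ has finite abscissa of convergence $\sigma$, then the transform has no holomorphic extension to a neighbourhood of the real point $\sigma$.

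*Proof. Step 1: an absolutely convergent equation.* Put $t=u/x$ in (6) and integrate against $3u^2du$ over $(0,1)$. The averaged kernel
$$K_1(r)=3\int_0^1u^2K(ur)\,du=\frac{6(r-\sin r)}{r^3}$$
satisfies $|K_1'(r)|\le C\min(r,r^{-3})$. By Fubini's theorem,
$$\int_0^\infty q(r)H(rx)\,dr=0\quad(x>0),\qquad q(r)=-K_1'(r)-3c\,r^{-4}\mathbf 1_{\{r>1\}}.\tag{7}$$
The transform $\hat q(z)=\int_0^\infty q(r)r^zdr$ converges absolutely in the strip $|\Re z|<2$. Integration by parts and (4) give
$$\hat q(z)=\frac{3\,(m(z)-c)}{3-z}$$
for $0<\Re z<2$, and hence in the whole strip.

*Step 2: continuation.* Let $H_+=H\mathbf 1_{(1,\infty)}$ and $H_-=H\mathbf 1_{(0,1]}$, and put $M_\pm(z)=\int_0^\infty H_\pm(y)y^{-z-1}dy$. By (7),
$$f(x):=\int_0^\infty q(r)H_+(rx)\,dr=-\int_0^\infty q(r)H_-(rx)\,dr .$$
The first expression shows that $F(z)=\int_0^\infty f(x)x^{-z-1}dx$ converges absolutely for $p<\Re z<2$ and equals $\hat qM_+$ there. The second shows that it converges absolutely for $-2<\Re z<0$ and equals $-\hat qM_-$ there. Hence $F$ converges absolutely, and is holomorphic, in the whole strip. So $Q=F/\hat q$ is a meromorphic continuation of both $M_+$ and $-M_-$.

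*Step 3: positivity confines the poles to one line.* Since $1\le H(y)\le Cy^p$ for $y\ge1$, the abscissa of convergence of $M_+$ lies in $[0,p]$. Call it $\rho$. By Landau's theorem $Q$ has a pole at $\rho$, so $m(\rho)=c$.

The integral $M_-$ converges in a maximal half-plane $\Re z<\sigma$, where $0\le\sigma\le\infty$. If $\sigma<\rho$, Landau's theorem gives $m(\sigma)=c$, contradicting Lemma 7(a). So $\sigma\ge\rho$.

Consequently $M_+$ on $\Re z>\rho$, $-M_-$ on $\Re z<\rho$, and $Q$ on the strip together define one meromorphic function $M$ on $\mathbb C$. Its poles lie in $Z$, which has at most three points by Lemma 7.

*Step 4: $M$ is rational.* The pole at $\rho$ is simple, since $m'(\rho)\ne0$. By positivity of $H_\pm$ and monotonicity of $M_\pm$ on the real axis,
$$|M(z)|\le|M(\Re z)|\le C\left(1+|\Re z-\rho|^{-1}\right).\tag{8}$$
So all poles are simple. Let $b_\zeta$ be the residue at $\zeta\in Z$. The entire function $\Phi(z)=M(z)-\sum_{\zeta\in Z}b_\zeta/(z-\zeta)$ is also bounded by the right side of (8), with a larger constant.

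On $|w|=1$ we have $|1+w^2|=2|\Re w|$. Hence $(1+w^2)\Phi(\rho+i\tau+w)$ is bounded on this circle, uniformly in real $\tau$. The maximum principle, used at real $w\in[-1,1]$, bounds $\Phi$ on $|\Re z-\rho|\le1$. Thus $\Phi$ is bounded on $\mathbb C$. It tends to $0$ as $z\to+\infty$ along the real axis, so $\Phi=0$.

The function $\sum_\zeta b_\zeta y^\zeta$ now has the same transforms $M_+$ and $M_-$ as $H$. By uniqueness of Laplace transforms and continuity, it equals $H$. $\square$

### Completion of the proof

*(ii) implies (iii) and (i), for all $\gamma\in(0,2]$.* By Potter's bounds [BGT, Theorem 1.5.6], $G$ satisfies (A). Apply Lemma 6 with $s_j=1/n_j$ and $d_j=G(s_j)$. The limit is $H(y)=y^\rho$, so $R(n)\to m(\rho)$. Together with (ii), this gives (i).

*(i) implies (ii), for all $\gamma\in(0,2]$.* Let $g(x)=x^2V(\lceil1/x\rceil)$ for $x\le1$, and $g(x)=V(1)$ for $x>1$. By (5), $G\le Cg$, and by Potter's bounds $g$ satisfies (A). So Lemma 6 applies with $d_j=g(s_j)$. Every limit has $\mathcal KH(t)=t^{-\rho}$, and hence $H(y)=\kappa_\gamma y^\rho$. Therefore $G\sim\kappa_\gamma g$. These two paragraphs also recover (1).

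*Part (a), and (iii) implies (ii) for $\gamma\notin E$.* Suppose $R(n)\to c<\infty$. By (5), $c>0$. Lemma 5(a) gives $W(t)\le W(\lceil t\rceil)\le Ct^2G(1/t)$ for large $t$, so $G$ satisfies (A).

Take any $s_j\to0$, and let $H$ be a subsequential limit of $G(s_jy)/G(s_j)$. Lemma 6 with $n_j=\lceil t/s_j\rceil$ gives (6) whenever $H$ is continuous at $1/t$. Since $\mathcal KH$ is continuous and $H$ is monotone, $H$ is continuous on $(0,\infty)$. So (6) holds for all $t$, and $H(1)=1$. Proposition 8 gives $c=m(\rho)$, and $\rho$ is unique by Lemma 7(a).

If $\gamma\notin E$, then $Z=\{\rho\}$ and $H(y)=y^\rho$. This holds for every subsequential limit, so $G(xy)/G(x)\to y^\rho$, which is (ii).

If $\gamma\in E$, then $Z=\{\rho,\rho\pm i\tau(\gamma)\}$. With $\Lambda=e^{2\pi/\tau(\gamma)}$, every limit satisfies $H(\Lambda)=\Lambda^\rho$. Hence $G(\Lambda x)/G(x)\to\Lambda^\rho$.

In both cases, iteration and monotonicity give $\log G(x)/\log x\to\rho$. Therefore $V(n)=n^{\gamma+o(1)}$.

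*Part (c).* Let $\gamma\in E$ and $\tau=\tau(\gamma)$. For $0<\varepsilon<\rho/|\rho+i\tau|$, the function
$$G(x)=x^\rho\bigl(1+\varepsilon\cos(\tau\log x)\bigr)$$
has positive derivative on $(0,\pi]$. Given $n_j\to\infty$, pass to a subsequence with $n_j^{-i\tau}\to\omega$. Apply Lemma 6 with $s_j=1/n_j$ and $d_j=s_j^\rho$. The limit is $H(y)=y^\rho+\varepsilon\Re(\omega y^{\rho+i\tau})$, and by (4),
$$\mathcal KH(1)=m(\rho)+\varepsilon\Re\bigl(\omega\, m(\rho+i\tau)\bigr)=m(\rho)H(1).$$
Thus $R(n)\to m(\rho)$ and $V(n)\sim m(\rho)n^\gamma(1+\varepsilon\cos(\tau\log n))$. Neither $G$ nor $V$ is regularly varying. $\square$

## 5. Proof of Theorem 3

Either hypothesis implies $\mu(\{0\})=0$. For such $\mu$, by the definition of $\nu$ and Fubini's theorem,
$$V(n)=\int(1-\cos ny)\,d\nu(y),\qquad G(x)=\int_0^x\bigl(T(u)-T(x)\bigr)\sin u\,du .\tag{9}$$
Let $G_0(x)=\kappa_\gamma x^{2-\gamma}$ on $[0,\pi]$. The density of $\nu_0$ is comparable to $x^{-1-\gamma}$. By (4) and the expansion $1/(1-\cos x)=2/x^2+O(1)$, we have $V_0(n)=n^\gamma+O(1)$. Put $\Delta(n)=V(n)-V_0(n)$.

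### The bound in (a)

Let $\chi\ge0$ be smooth, even and supported in $[-1,1]$, with $\int\chi=1$ and $\chi(0)>0$. Put $\chi_h(y)=h^{-1}\chi(y/h)$. For small $x$ let $h=x^{1+\theta}\le x/4$, and on $[-\pi,\pi]$ define
$$f_\pm=1-\mathbf 1_{[-(x\pm h),\,x\pm h]}*\chi_h .$$
On $[0,\pi]$ we have $f_+\le\mathbf 1_{(x,\pi]}\le f_-$, with equality outside $[x-2h,x+2h]$.

The cosine coefficients of $f_\pm$ satisfy $|c_n^\pm|\le Cn^{-1}(1+nh)^{-4}$. Since $f_\pm(0)=0$, we have $f_\pm(y)=-\sum_{n\ge1}c_n^\pm(1-\cos ny)$. Termwise integration is justified by $V(n)\le Cn^2$, and gives
$$\int f_\pm\,d(\nu-\nu_0)=-\sum_{n\ge1}c_n^\pm\Delta(n).$$
Hence
$$|T(x)-T_0(x)|\le Chx^{-1-\gamma}+C\sum_{n\ge1}n^{\beta-1}(1+nh)^{-4}.$$
The sum is $O(h^{-\beta})$ if $\beta>0$, and $O(\log(1/h))$ if $\beta=0$. The definition of $\theta$ gives $hx^{-1-\gamma}=h^{-\beta}=x^{\theta-\gamma}$. Substituting in (9) proves the claim.

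### Sharpness in (a)

*The case $\beta>0$.* Let $x_k=4^{-k}$ and $h_k=x_k^{1+\theta}$. The $\nu_0$-mass of $[x_k,x_k+h_k]$ is comparable to $h_k^{-\beta}$. Obtain $\nu$ by concentrating each of these masses at its barycentre, and put $d\mu=(1-\cos x)\,d\nu$.

In the Taylor expansion of $\cos ny$ about each barycentre, the linear term integrates to zero. Since $0<\beta<2$,
$$|\Delta(n)|\le C\sum_kh_k^{-\beta}\min(1,n^2h_k^2)\le Cn^\beta .$$
But $G$ has a jump comparable to $x_k^2h_k^{-\beta}=x_k^{2-\gamma+\theta}$ in the $k$th interval. So $G-G_0$ is not $o(x^{2-\gamma+\theta})$.

*The case $\beta=0$.* Choose $x_1\le1$ and $x_{k+1}\le x_k/4$, decreasing so fast that the sets
$$J_k=\{j\in\mathbb N:\ 4/x_k\le2^j\le x_k^{-1-\gamma}\}$$
are disjoint. Put $g(y)=\sum_k\sum_{j\in J_k}\chi(2^j(y-x_k))$. The $k$th block is supported in $[3x_k/4,5x_k/4]$. Its derivative is $O(x_k^{-1-\gamma})$ and its integral is $O(x_k)$.

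For small $\varepsilon>0$ the measure $d\nu=d\nu_0-\varepsilon g'(y)\,dy$ lies between $0$ and $2\nu_0$, and $T=T_0+\varepsilon g$. Integrating by parts in each block,
$$|\Delta(n)|=\varepsilon n\left|\int_0^\pi g(y)\sin ny\,dy\right|\le C\sum_{j\ge1}\frac{n2^{-j}}{(1+n2^{-j})^2}\le C .$$
By (9), $G(x_k)-G_0(x_k)=-\varepsilon(1-\cos x_k)g(x_k)+O(x_k^2)$. Since $g(x_k)=\chi(0)|J_k|$ is comparable to $\log(1/x_k)$ for large $k$, the logarithm is attained.

### The bound in (b)

Let $a=n^{-1/(1+\theta)}$. The interval $(a,\pi]$ contributes $O(W(1/a)+W_0(1/a))=O(a^{-\gamma})$ to $\Delta(n)$.

On $[0,a]$ we integrate by parts. The expansion $D_n(x)=\sum_{|k|<n}(n-|k|)\cos kx$ gives $|D_n'|\le n^3$, and direct differentiation gives $|D_n'(x)|\le Cnx^{-2}$ for $x\ge1/n$. The boundary term is $O(a^{-\gamma})$. Thus
$$|\Delta(n)|\le Ca^{-\gamma}+Cn^{\gamma-\theta}\left(1+\int_1^{na}u^{\theta-\gamma}du\right)=O(e_n).$$

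### Sharpness in (b)

Fix $b\ge1$. Take $n_k$ increasing rapidly, and put $a_k=n_k^{-1/(1+\theta)}$. We may assume that the intervals $I_k=[b/n_k,a_k]$ are disjoint and that $a_{k+1}\le a_k/2$. Define
$$d\mu=\Bigl(1+\sum_k\mathbf 1_{I_k}(x)\,n_kx^{1+\theta}\cos n_kx\Bigr)d\mu_0 .$$
The factor in brackets lies in $[0,2]$.

By integration by parts, the $k$th block contributes $O(\min(x,a_k)^{2-\gamma+\theta})$ to $G(x)-G_0(x)$. It contributes nothing if $I_k$ lies to the right of $x$. Summing shows that the hypothesis of (b) holds.

The contribution of the $k$th block to $\Delta(n_k)$ is
$$2(2-\gamma)\kappa_\gamma\,n_k^{\gamma-\theta}\int_b^{n_ka_k}u^{\theta-\gamma}(1-\cos u)\cos u\,du+O(1).\tag{10}$$
The periodic function $(1-\cos u)\cos u$ has mean $-1/2$. If $\theta\ge\gamma-1$, the integral is therefore asymptotic to $-\frac12\int_b^{n_ka_k}u^{\theta-\gamma}du$. If $\theta<\gamma-1$, it converges, and we choose $b$ so that its limit is nonzero. In every case (10) is comparable in modulus to $e_{n_k}$.

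The earlier blocks contribute at most $2T_0(b/n_{k-1})$ in modulus, and the later ones at most $n_k^2G_0(a_{k+1})$. Both bounds are $o(e_{n_k})$ if $n_k$ grows fast enough. $\square$

## 6. Proof of Theorem 4

We use two of Karamata's theorems [BGT, Corollary 1.7.3 and Theorem 1.7.4]. Let $\ell$ be slowly varying.

* If $a_n\ge0$ and $\sum_{n\le N}a_n\sim N\ell(N)$, then $(1-r)\sum a_nr^n\sim\ell(1/(1-r))$ as $r\uparrow1$.
* If $U$ is the distribution function of a measure on $[0,\infty)$ and $\int(1+\varepsilon u)^{-1}dU(u)\sim\ell(1/\varepsilon)$ as $\varepsilon\downarrow0$, then $U(u)\sim\ell(u)$ as $u\to\infty$.

**Sufficiency.** By (9) and slow variation, $G(x)=o(x^2T(x))$. Let $\nu_N=\nu|_{(1/N,\pi]}$ and $\hat\nu_N(n)=\int e^{inx}d\nu_N$. Uniformly for $N<n\le2N$,
$$V(n)=(1+o(1))\,T(1/N)-\Re\hat\nu_N(n).$$
Fix $Y\ge1$, and let $\omega_N$ be the supremum of the $\nu_N$-masses of intervals of length $2Y/N$. Then
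$$\frac1N\sum_{n=N+1}^{2N}|\hat\nu_N(n)|^2\le\iint\min\Bigl(1,\frac{\pi}{N|x-y|}\Bigr)d\nu_N(x)\,d\nu_N(y)\le\omega_NT(1/N)+\frac\pi Y\,T(1/N)^2 .$$
Moreover
$$\omega_N\le\sup_{u\ge1/N}\bigl[T(u/2)-T((1+2Y)u)\bigr]=o(T(1/N)).$$
Indeed, the bracket is $o(T(u))$ as $u\downarrow0$ and is bounded away from $u=0$, while $T(1/N)\to\infty$.

Let $N\to\infty$ and then $Y\to\infty$. The mean square of $V(n)/L(n)-1$ over $(N,2N]$ tends to $0$. By Chebyshev's inequality, each set $\{n:|V(n)/L(n)-1|>\varepsilon\}$ has density zero. A diagonal argument gives convergence along one set of density one.

**Necessity.** For large $n$ there is $j\in(n,2n]$ such that both $j$ and $j+n$ belong to the given set of density one. Stationarity gives $\sqrt{V(n)}\le\sqrt{V(j)}+\sqrt{V(j+n)}$, so $V(n)=O(L(n))$. It follows that $\mu(\{0\})=0$ and that $\sum_{n\le N}V(n)\sim NL(N)$.

With $\varepsilon=(1-r)^2/(2r)$, summing a geometric series in (9) gives
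$$(1-r)\sum_{n\ge1}V(n)r^n=\frac{1+r}2\int\frac{d\nu(x)}{1+\varepsilon/(1-\cos x)} .$$
By the first of Karamata's theorems, the integral is asymptotic to $L(\varepsilon^{-1/2})$. Apply the second to the image of $\nu$ under $x\mapsto1/(1-\cos x)$. This gives $\nu([x,\pi])\sim L(1/x)$, and hence $T(x)\sim L(1/x)$.

**The exceptional set.** We use a variant of an example in [DU]. Take $\nu=\sum_{k\ge1}\delta_{2\pi2^{-k}}$. Then $T(x)\sim\log_2(1/x)$, but $V(2^j)=\sum_{i\ge1}(1-\cos(2\pi2^{-i}))$ does not depend on $j$. $\square$
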